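\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{D}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ricm}{\mathrm{Ric}_-}
\newcommand{\kato}{\mathrm k}
\newcommand{\dist}{\mathsf d}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
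\DeclareMathOperator{\Var}{Var}

\title[Torus stability at the optimal Kato threshold]{Torus stability under a Kato bound\\ of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed Riemannian $n$-manifold with first Betti number $n$ is diffeomorphic to a torus as soon as the Kato constant of its Ricci curvature is at most $c/n$, where $c>0$ is universal. The diffeomorphism is the Albanese map, and we estimate its distortion. This removes the strong Kato assumption from a theorem of Carron, Mondello and Tewodrose. We also construct examples showing that the order $1/n$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

By Bochner's theorem, flat tori are the only closed Riemannian manifolds $(M^n,g)$ with $\Ric\ge0$ and $b_1(M)=n$. Colding \cite{Col97} and Cheeger--Colding \cite{CC97} proved that this rigidity is stable: if $M$ has diameter $D$, $b_1(M)=n$ and $D^2\Ric\ge-\delta(n)g$, then $M$ is diffeomorphic to a torus. We are interested in the same question when the negative part of the Ricci curvature is only small on average along the heat flow. All manifolds are connected and of dimension $n\ge2$.

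\begin{D}
Let $(M^n,g)$ be complete, with heat kernel $H$ and volume measure $\nu$. Let $\Ricm\ge0$ be the negative part of the least eigenvalue of the Ricci tensor. For $T\in(0,+\infty]$, put
\[
\kato_T(M):=\sup_{x\in M}\int_0^T\!\!\int_M H(t,x,y)\Ricm(y)\di\nu(y)\di t .
\]
If $M$ is closed with diameter $D$, its Kato constant is $\kato_{D^2}(M)$.
\end{D}

A small Kato constant forces $b_1(M)\le n$ \cite{Ros19,Car19}, and Carron asked in \cite{Car19} what happens in the equality case. Carron, Mondello and Tewodrose \cite{CMT22} gave two answers. First, if $b_1(M)=n$ and $\kato_{D^2}(M)\le\delta(n,\eps)$, then $M$ is $\eps D$-almost isometric to a flat torus. Second, $M$ is diffeomorphic to a torus if $b_1(M)=n$, $\kato_{D^2}(M)\le\delta(n,f)$, and $M$ also satisfies the \emph{strong Kato bound}
\begin{equation}\label{SK}\tag{SK}
\kato_{tD^2}(M)\le f(t)\ \text{ for } t\in(0,1],\qquad \int_0^1\frac{\sqrt{f(t)}}{t}\di t<+\infty,
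\end{equation}
where $f$ is non-decreasing. Both thresholds come from compactness arguments.

The same authors later obtained Reifenberg regularity under the weaker condition $\int_0^1f(t)\di t/t<+\infty$ \cite{CMT23}, which still prescribes a decay at small scales. They also showed that a manifold with small Kato constant is bi-Lipschitz to an $\mathrm{RCD}(K,N)$ space. However $N>n$ when $n\ge3$, whereas the topological stability theorems for such spaces \cite{MMP22,ZZ24} require $b_1=N$. To our knowledge, it was not known whether a small Kato constant suffices.

Our main result shows that it does, with a threshold of order $1/n$. The Albanese map is recalled in Section~\ref{sec:alb}.

\begin{thmA}\label{ThmA}
There are universal constants $c,C>0$ with the following property. Let $(M^n,g)$ be a closed Riemannian manifold of diameter $D$ such that, for some $\delta>0$,
\[
b_1(M)\ge n\qquad\text{and}\qquad \kato_{D^2}(M)\le\delta\le\frac cn .
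\]
Then $b_1(M)=n$, and the Albanese map $\cA\colon M\to\bT^n$ is a diffeomorphism onto a flat torus. Moreover, for all $x,y\in M$,
\begin{equation}\label{eq:main}
\Big(\frac{\delta\,\dist_g(x,y)}{D}\Big)^{Cn\delta}\dist_g(x,y)\le\dist_{\bT^n}(\cA(x),\cA(y))\le(1+C\delta)\,\dist_g(x,y).
\end{equation}
In particular, $\cA$ is a $Cn\delta\log(1/\delta)D$-almost isometry.
\end{thmA}

This contains both theorems of \cite{CMT22}. Our second result shows that the dependence on the dimension cannot be improved.

\begin{thmA}\label{ThmB}
There is a universal constant $C$ such that, for every $n\ge5$, there exists a closed non-spin Riemannian manifold $M^n$, of diameter $D$, with
\[
\pi_1(M)\simeq\Z^n\qquad\text{and}\qquad\kato_{D^2}(M)\le\frac Cn .
\]
In particular $b_1(M)=n$, and $M$ is not homotopy equivalent to a torus.
\end{thmA}

\begin{rem}
Thus the best threshold for topological stability lies between $c/n$ and $C/n$. We do not determine its exact value, and we do not claim that the factor $n\log(1/\delta)$ in the last assertion of Theorem~\ref{ThmA} is optimal.
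\end{rem}

By \cite[Theorem 4.3]{CR21}, the Kato constant is as small as we wish when the integral below is small enough in terms of $n$. So the following criterion, which gave Gromov--Hausdorff closeness in \cite{CMT22}, also determines the manifold.

\begin{cor}
There is $\eps(n)>0$ such that a closed Riemannian manifold $M^n$ of diameter $D$ is diffeomorphic to a torus whenever
\[
b_1(M)=n\qquad\text{and}\qquad\sup_{x\in M}\int_0^Dr\fint_{B_r(x)}\Ricm\di\nu\di r\le\eps(n).
\]
\end{cor}

As proposed by Gallot \cite{Gal98} and as done in \cite{CMT22}, we study the lift of $\cA$ to an abelian cover. We show that the Nash entropy of this cover \cite{Ni04} is almost monotone, with a total error $Cn\delta$ over all scales. This is what makes \eqref{SK} unnecessary. At the scale of the diameter the entropy is at least $-Cn\delta$; to see this we combine the fibre counting of \cite[Theorem 1.2]{CC00} with the Gaussian logarithmic Sobolev inequality.

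The non-degeneracy of $d\cA$ then follows from Theorem~\ref{thm:prop}. This result plays the role of the transformation theorem of Cheeger--Jiang--Naber \cite{CJN21}, but its constants do not depend on the dimension. Its proof uses the Fisher information of the heat kernel with respect to the base point. The link between this tensor and the Nash entropy goes back to Bamler \cite{Bam20}; see \cite{Ge26,Koi26} for static metrics. Chow and Koirala \cite{CK26} use the derivatives of $\log H$ as almost splitting functions along the Ricci flow, and we use them in the same way in Lemma~\ref{lem:local}.

The examples of Theorem~\ref{ThmB} are built from Perelman's metric on punctured $\CP^2$ \cite{Per97} and from cones with slowly varying cross sections, as in Colding--Naber \cite{CN13}. Inserting $\CP^2$ at a point of a singular line is also an idea from \cite{Per97}.

\section{The Kato condition and consequences}\label{sec:kato}

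In Sections \ref{sec:kato}--\ref{sec:A}, the letter $C$ denotes universal constants, which in particular do not depend on $n$. Tensors carry their Hilbert--Schmidt norm. We write
\[
\Delta=\mathrm{div}\,\nabla,\qquad P_t=e^{t\Delta},\qquad\rho=\Ricm,\qquad\di\mu^x_t=H(t,x,\cdot)\di\nu .
\]
In this section and the next, $M^n$ is closed and
\begin{equation}\label{K}\tag{K}
\kato_T(M)\le\delta,\qquad 0<n\delta\le\eps\le\eps_0 ,
\end{equation}
where $\eps_0>0$ is a universal constant that will be decreased finitely many times. We set $\kappa:=1+4\delta$.

Unless otherwise stated we work on a normal covering $X$ of $M$ with deck group $\Z^b$, $b\ge0$. The heat flow commutes with pull-back, so $\kato_T(X)=\kato_T(M)$. A smooth function on $X$ is called \emph{tame} if it grows at most polynomially, together with each of its covariant derivatives. Since $X$ has bounded geometry, $P_t$ preserves tame functions and fixes tame harmonic functions. Moreover, locally uniformly in $t>0$, $H$ has two-sided Gaussian bounds, and $\log H$ and its derivatives grow polynomially in $\dist(x,y)$ (by \cite{Kot07} and parabolic regularity). These qualitative facts justify all integrations by parts below.

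\subsection{Gradient estimates}
We use the gauge functions of Zhang and Zhu \cite{ZZ18}.

\begin{lem}\label{lem:gauge}
For $1\le m\le1/(6\delta)$, there is a function $J$ on $M\times[0,T]$ such that
\[
\tfrac12\le(1-3m\delta)^{1/m}\le J\le1,\qquad(\Delta-\partial_t)J=3\rho J+(m+1)\frac{|\nabla J|^2}{J}.
\]
\end{lem}

\begin{proof}
Solve $\partial_t\varphi=\Delta\varphi+3m\rho\varphi$ with $\varphi(0)=1$. The solution is classical because $\rho$ is Lipschitz. Duhamel's formula gives $1\le\varphi\le1+3m\delta\sup\varphi$. Take $J=\varphi^{-1/m}$.
\end{proof}

\begin{prop}\label{prop:grad}
For $v$ tame and $0<t\le T$,
\begin{gather}
|\nabla P_tv|^2+\int_0^tP_s\big(|\nabla^2P_{t-s}v|^2+\rho|\nabla P_{t-s}v|^2\big)\di s\le\kappa P_t|\nabla v|^2,\label{eq:grad}\\
|\nabla P_tv|\le P_t|\nabla v|+\big(\kappa\delta P_t|\nabla v|^2\big)^{1/2},\label{eq:L1}\\
\Var_{\mu^x_t}(v)=2\int_0^tP_s|\nabla P_{t-s}v|^2(x)\di s\le2\kappa t\int|\nabla v|^2\di\mu_t^x.\label{eq:poinc}
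\end{gather}
\end{prop}

\begin{proof}
Take $m=3$ in Lemma~\ref{lem:gauge}, so that $J\ge1/\kappa$. For $w=P_tv$, the Bochner formula gives
\begin{align*}
(\Delta-\partial_t)(J|\nabla w|^2)&\ge2J|\nabla^2w|^2+\rho J|\nabla w|^2+4\frac{|\nabla J|^2}J|\nabla w|^2-4|\nabla J||\nabla w||\nabla^2w|\\
&\ge J\big(|\nabla^2w|^2+\rho|\nabla w|^2\big),
\end{align*}
and \eqref{eq:grad} follows from Duhamel's formula. Kato's inequality $(\partial_t-\Delta)|\nabla w|\le\rho|\nabla w|$ yields
\[
|\nabla P_tv|\le P_t|\nabla v|+\int_0^tP_s(\rho|\nabla P_{t-s}v|)\di s ,
\]
and we get \eqref{eq:L1} from the Cauchy--Schwarz inequality and \eqref{eq:grad}. For \eqref{eq:poinc}, differentiate $s\mapsto P_s(P_{t-s}v)^2$ and use \eqref{eq:grad}.
\end{proof}

By approximation, the inequality $|\nabla P_tv|^2\le\kappa P_t|\nabla v|^2$ and the Poincar\'e inequality \eqref{eq:poinc} also hold for locally Lipschitz functions $v$ with $|\nabla v|$ of polynomial growth.

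\subsection{Harnack inequalities}
The first inequality is dimension-free. It is derived from a variant of Hamilton's gradient estimate \cite{Ham93}.

\begin{prop}\label{prop:harnack}
Assume that $M$ has diameter $1$ and that $T\ge1$. If $w$ is smooth and positive on $M$ and $\log(\max w/\min w)\le1/(6\delta)$, then $\max P_1w\le e^{24}\min P_1w$.
\end{prop}

\begin{proof}
Let $1\le m\le1/(6\delta)$, $p=1+1/m$ and $w_t=P_tw$. Set
\[
\Phi=w_t^{p-2}|\nabla w_t|^2,\qquad S=\nabla^2w_t+(p-2)\,dw_t\otimes dw_t/w_t .
\]
Omitting the index $t$, we compute
\begin{align*}
w^{2-p}(\Delta-\partial_t)\Phi&\ge2|S|^2+(2-p)(p-1)|\nabla w|^4/w^2-2\rho|\nabla w|^2,\\
2w^{2-p}\langle\nabla J,\nabla\Phi\rangle&=4S(\nabla w,\nabla J)+2(2-p)|\nabla w|^2\langle\nabla w,\nabla J\rangle/w\\
&\ge-2J|S|^2-(2-p)(p-1)J|\nabla w|^4/w^2-(m+1)|\nabla w|^2|\nabla J|^2/J,
\end{align*}
where we used $(2-p)/(p-1)=m-1$. Hence $(\Delta-\partial_t)(J\Phi)\ge0$, and $P_{t-s}\Phi_s\ge\Phi_t/2$ for $s\le t$. It follows that
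\[
(\max w)^{1/m}w_t\ge P_t(w^p)-w_t^p=p(p-1)\int_0^tP_{t-s}\Phi_s\di s\ge\frac t{2m}\Phi_t ,
\]
so that $t|\nabla\log w_t|^2\le2m(\max w/\min w)^{1/m}$.

The oscillation $\ell(t)$ of $\log w_t$ is non-increasing. Applying the last inequality to $w_t$ in place of $w$, with $m=\max(1,\ell(t))$, we get $t\,\ell(2t)^2\le6\max(1,\ell(t))$ for $t\le1/2$. Thus $A:=\sup_{t\le1}t\ell(t)$ satisfies $A^2\le24\max(1,A)$, and $\ell(1)\le24$.
\end{proof}

We also need the Li--Yau inequality under a Kato bound \cite{ZZ18,Ros19,Car19}. We include the proof in order to exhibit the constants.

\begin{prop}\label{prop:LY}
For $0<t\le T$, we have $|\nabla_y\log H|^2\le4\,\partial_t\log H+16n/t$.
\end{prop}

\begin{proof}
The heat kernels of the closed manifolds $X/j\Z^b$ converge locally smoothly to $H$. So it is enough to consider a smooth positive solution $e^\ell$ of the heat equation on one of them. Let $J\in[\frac14,\frac12]$ be half of the function given by Lemma~\ref{lem:gauge} for $m=4n+3$. Set $Q=J|\nabla\ell|^2-\partial_t\ell$ and $\mathcal L=\partial_t-\Delta-2\nabla\ell\cdot\nabla$. Then
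\begin{align*}
\mathcal LQ&\le-2J|\nabla^2\ell|^2-4(n+1)\frac{|\nabla J|^2}J|\nabla\ell|^2+4|\nabla J||\nabla\ell||\nabla^2\ell|+2|\nabla J||\nabla\ell|^3\\
&\le-J|\nabla^2\ell|^2+\frac J{4n}|\nabla\ell|^4 .
\end{align*}
Where $Q\ge0$ we have $-\Delta\ell\ge Q+|\nabla\ell|^2/2$, hence $\mathcal LQ\le-Q^2/(4n)$. The maximum principle gives $tQ\le4n$.
\end{proof}

\subsection{Almost monotonicity of the entropy}
Define
\[
\cN(t,x):=-\int\log H(t,x,\cdot)\di\mu_t^x-\frac n2\log(4\pi et),\qquad I(t,x):=\int|\nabla\log H(t,x,\cdot)|^2\di\mu_t^x .
\]
Then $\partial_t\cN=I-n/(2t)$, and $\cN(0^+,x)=0$ by the small time asymptotics of $H$.

\begin{prop}\label{prop:entropy}
For $x\in X$ and $0<s<t\le T/2$,
\[
tI(t,x)\le\frac n2+C\eps,\qquad\cN(t,x)\le\cN(s,x)+C\eps,\qquad\cN(t,x)\le C\eps .
\]
\end{prop}

\begin{proof}
Put $\ell=\log H(t,x,\cdot)$ and $e(t)=2t\int\rho|\nabla\ell|^2\di\mu_t^x$. By Proposition~\ref{prop:LY} and an integration by parts in time,
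\[
\int_0^te\le\int_0^t\big(8r\,\partial_rP_r\rho(x)+32nP_r\rho(x)\big)\di r\le8tP_t\rho(x)+32n\delta .
\]
The same proposition shows that $r^{4n}P_r\rho(x)$ is non-decreasing. Therefore
\[
\delta\ge\int_t^{t+t/n}P_r\rho(x)\di r\ge e^{-4}\,\frac tn\,P_t\rho(x),
\]
and $\int_0^te\le C\eps$.

Since $\int\Delta\ell\di\mu_t^x=-I$, we have
\[
\partial_tI=-2\int\big(|\nabla^2\ell|^2+\Ric(\nabla\ell,\nabla\ell)\big)\di\mu_t^x\le-\frac2nI^2+\frac et .
\]
Thus $F=t^2I-nt/2$ satisfies $F'\le-\frac2n(tI-\frac n2)^2+te\le te$. Also $F(0^+)=0$, because $tI\le16n$. So $F(t)\le\int_0^tre(r)\di r$, which gives the first inequality. By Fubini's theorem, $\cN(t,x)-\cN(s,x)=\int_s^tF(r)r^{-2}\di r\le\int_0^te$. This is the second inequality, and the third one follows by letting $s\to0$.
\end{proof}

\section{Propagation of almost splitting functions}\label{sec:prop}

A \emph{backward solution} on $[0,\tau]$, where $\tau\le T$, is a family $v_s=P_{\tau-s}v_\tau$ with $v_\tau$ tame. A tame harmonic function is a backward solution independent of $s$. Given a base point $y$, we set
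\[
E_v(s):=\int|\nabla v_s|^2\di\mu_s^y,\qquad Q_s(v):=\kappa E_v(s)-E_v(0),
\]
so that $E_v(0)=|\nabla v_0|^2(y)$. By \eqref{eq:grad}, for $0\le s\le s'\le\tau$,
\begin{equation}\label{eq:E}
E_v(s)+\int_s^{s'}\!\!\int|\nabla^2v_r|^2\di\mu_r^y\di r\le\kappa E_v(s').
\end{equation}
In particular, $Q_s$ is a non-negative quadratic form. We think of $v$ as almost splitting on a range of scales if $E_v$ is almost constant there.

\subsection{Improvement at points with almost maximal Fisher information}
We first observe that there cannot be $n+1$ independent almost splitting functions.

\begin{lem}\label{lem:rank}
Let $v_1,\dots,v_{n+1}$ be tame and $0<r\le T$. The least eigenvalue of the matrix $\big(\int\langle\nabla v_i,\nabla v_j\rangle\di\mu_r^y\big)_{i,j}$ is at most $8\kappa r\sum_i\int|\nabla^2v_i|^2\di\mu_r^y$.
\end{lem}

\begin{proof}
Let $S$ be the non-negative square root of the matrix $(\langle\nabla v_i,\nabla v_j\rangle)$, and let $\bar S=\int S\di\mu_r^y$. The Araki--Yamagami inequality \cite{AY81} states that $|\sqrt{{}^tAA}-\sqrt{{}^tA'A'}|\le\sqrt2\,|A-A'|$ for all matrices $A,A'$ of the same size. Hence $|\nabla S|^2\le2\sum_i|\nabla^2v_i|^2$, and by \eqref{eq:poinc},
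\[
\beta:=\int|S-\bar S|^2\di\mu_r^y\le4\kappa r\sum_i\int|\nabla^2v_i|^2\di\mu_r^y .
\]
At every point $S$ has rank at most $n$, so the least eigenvalue $m\ge0$ of $\bar S$ satisfies $m\le|S-\bar S|$. Thus $m^2\le\beta$. For a corresponding unit eigenvector $\xi$, we get $\int|S\xi|^2\di\mu_r^y\le m^2+\beta\le2\beta$.
\end{proof}

For $e\in T_yX$, let $Z_e=2\tau\,\partial_e\log H(\tau,y,\cdot)$, the derivative being taken in the variable $y$. This function has zero mean for $\mu^y_\tau$. Define a symmetric endomorphism $B\ge0$ of $T_yX$ and a number $\omega_\tau(y)$ by
\[
\langle Be,e'\rangle=\frac1{2\tau}\int Z_eZ_{e'}\di\mu_\tau^y,\qquad\omega_\tau(y)=n\kappa-\tr B .
\]
Since $(\partial_t-\Delta_y)(H\log H)=-|\nabla_yH|^2/H$, we have
\begin{equation}\label{eq:heatN}
(\Delta-\partial_t)\cN=\frac{\omega_t-4n\delta}{2t}.
\end{equation}

\begin{lem}\label{lem:local}
We have $\omega_\tau\ge0$. Moreover, there are universal constants $\eta,\gamma\in(0,1)$ such that, if $\theta:=\omega_\tau(y)+\eps\le\eta$, every backward solution $v$ on $[0,\tau]$ satisfies
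\[
Q_s(v)\le C\theta E_v(0)+C(s/\tau)^\gamma Q_{\tau/2}(v)\qquad\text{for }0<s\le\tau/2 .
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} We construct $n$ almost splitting functions. Regard $Z_e$ as the value at time $\tau$ of a backward solution. We have $\nabla P_\tau Z_e(y)=Be$, so the identity in \eqref{eq:poinc} gives
\[
0\le\frac1\tau\int_0^\tau Q_s(Z_e)\di s=\kappa\langle Be,e\rangle-|Be|^2 .
\]
Hence $B\le\kappa\Id$ and $\omega_\tau(y)\ge0$. Summing over an orthonormal basis $(e_i)$, we find $s_0\in[\tau/2,\tau]$ with $\sum_iQ_{s_0}(Z_{e_i})\le2\kappa\omega_\tau(y)$. For $s\le s_0$, \eqref{eq:E} gives $Q_s(Z_e)\le\kappa Q_{s_0}(Z_e)+4\delta|Be|^2$. If $\eta\le1/2$, then $B\ge\frac12\Id$, and the backward solutions $z_e:=Z_{B^{-1}e}$ satisfy
\begin{equation}\label{eq:frame}
\nabla(z_e)_0(y)=e,\qquad\sum_iQ_s(z_{e_i})\le C\theta\quad\text{for }s\le\tau/2 .
\end{equation}

\textbf{Step 2.} We show that there is a universal $\zeta\in(0,1/4)$ such that every backward solution $w$ with $E_w(0)=0$ satisfies
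\begin{equation}\label{eq:decay}
E_w(s/2)\le(1-\zeta)E_w(s)\qquad\text{for }s\le\tau/2 .
\end{equation}
Otherwise, we may assume that $E_w(s)=1$ and $E_w(s/2)>1-\zeta$. By \eqref{eq:E} and \eqref{eq:frame}, there is $r\in[s/2,s]$ such that
\[
r\int\Big(|\nabla^2w_r|^2+\sum_i|\nabla^2(z_{e_i})_r|^2\Big)\di\mu_r^y\le C(\theta+\zeta).
\]
On the other hand, $Q_r(w)=\kappa E_w(r)\ge1-\zeta$. So for $e\in T_yX$ and $b\in\R$,
\[
\kappa E_{z_e+bw}(r)=|e|^2+Q_r(z_e+bw)\ge|e|^2-Q_r(z_e)+\frac{b^2}2Q_r(w)\ge(1-C\theta)|e|^2+\frac38b^2 .
\]
This contradicts Lemma~\ref{lem:rank} when $\eta$ and $\zeta$ are small enough.

\textbf{Step 3.} We conclude. Let $e=\nabla v_0(y)$ and $w=v-z_e$, and define $\gamma$ by $2^{-\gamma}=1-\zeta$. Iterating \eqref{eq:decay} and using \eqref{eq:E}, we get $Q_s(w)\le C(s/\tau)^\gamma Q_{\tau/2}(w)$. The result now follows from \eqref{eq:frame} and the inequalities
\[
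Q_s(v)\le2Q_s(z_e)+2Q_s(w),\qquad Q_{\tau/2}(w)\le2Q_{\tau/2}(v)+2Q_{\tau/2}(z_e).\qedhere
\]
\end{proof}

\subsection{Propagation to all smaller scales}

\begin{theorem}\label{thm:prop}
There are a universal integer $L\ge2$ and a universal constant $C_0\ge4$ with the following property. Assume \eqref{K}. Let $x\in X$ and $0<t_0\le T/2$ be such that $\cN(t,x)\ge-\eps$ for all $t\le t_0$. Let $v$ be a backward solution on $[0,t_0]$, and let $E=E_v$ be taken with base point $x$. Set $t_j=2^{-j}t_0$, and let $a\in[C_0\eps,1/(2L)]$. If
\begin{equation}\label{eq:split}
E(t_{j+1})\ge(1-a)E(t_j)
\end{equation}
holds for $0\le j<L$, then it holds for all $j\ge0$.
\end{theorem}

\begin{proof}
Let $\Lambda\ge16$ and $0<s\le t_0/\Lambda$. The main point is the estimate
\begin{equation}\label{eq:key}
E(4s)-E(2s)\le C\Lambda\eps E(\Lambda s)+C\Lambda^{-\gamma}\big(\kappa^2E(\Lambda s)-E(4s)\big),
\end{equation}
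valid when $\Lambda$ exceeds a universal constant; here $C$ does not depend on $\Lambda$. If $E(\Lambda s)=0$, all terms vanish, so we normalize $E(\Lambda s)=1$. We write $\mu_t=\mu_t^x$ and $W_t=|\nabla v_t|$.

\textbf{Step 1.} We average Lemma~\ref{lem:local} over the base point. By \eqref{eq:heatN} and Proposition~\ref{prop:entropy},
\[
\int_0^{\Lambda s/2}\frac{P_r\omega_{\Lambda s-r}(x)}{2(\Lambda s-r)}\di r\le\sup_X\cN(\Lambda s/2,\cdot)-\cN(\Lambda s,x)+2n\delta\le C\eps .
\]
So there is $r\in[s,2s]$ such that, with $\tau=\Lambda s-r$ and $\phi=\min\{1,(\omega_\tau+\eps)/\eta\}$,
\[
\int\phi\di\mu_r\le C\Lambda\eps .
\]
Put $t=r+3s\in[4s,5s]$. At every point $y$ of $X$ we have
\[
\kappa P_{3s}W_t^2-W_r^2\le C\phi\,P_{3s}W_t^2+C\Lambda^{-\gamma}\big(\kappa P_{\tau/2}W_{r+\tau/2}^2-W_r^2\big).
\]
Indeed, if $\phi(y)<1$, this follows from Lemma~\ref{lem:local} applied at $y$ to $(v_{r+\sigma})_{0\le\sigma\le\tau}$, since $W_r^2\le\kappa P_{3s}W_t^2$. If $\phi(y)=1$, it holds because the last bracket is non-negative. Integrating against $\mu_r$ and using \eqref{eq:E}, we obtain
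\begin{equation}\label{eq:avg}
E(4s)-E(r)\le C\int\phi\,P_{3s}W_t^2\di\mu_r+C\Lambda^{-\gamma}\big(\kappa^2-E(r)\big).
\end{equation}

\textbf{Step 2.} We estimate the integral in \eqref{eq:avg}. By \eqref{eq:E}, there is $t'\in[\Lambda s/2,\Lambda s]$ such that
\[
\int|\nabla^2v_{t'}|^2\di\mu_{t'}\le\frac2{\Lambda s}\big(\kappa^2-E(r)\big).
\]
Let $m=\int W_{t'}\di\mu_{t'}$, so that $m^2\le\kappa$. Since $0\le\phi\le1$ and $W_t^2\le2m^2+2(W_t-m)_+^2$,
\[
\int\phi\,P_{3s}W_t^2\di\mu_r\le C\Lambda\eps+2\int(W_t-m)_+^2\di\mu_t .
\]
The mean of $P_{t'-t}W_{t'}$ for $\mu_t$ is $m$. So \eqref{eq:L1}, followed by \eqref{eq:poinc} and the gradient estimate, gives
\[
\int(W_t-m)_+^2\di\mu_t\le2\Var_{\mu_t}(P_{t'-t}W_{t'})+C\delta\le Ct\int|\nabla W_{t'}|^2\di\mu_{t'}+C\delta .
\]
As $|\nabla W_{t'}|\le|\nabla^2v_{t'}|$ and $t\le5s$, the right-hand side is at most $C\Lambda^{-1}(\kappa^2-E(r))+C\delta$. Therefore
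\[
E(4s)-E(r)\le C\Lambda\eps+C\Lambda^{-\gamma}\big[(\kappa^2-E(4s))+(E(4s)-E(r))\big].
\]
For large $\Lambda$, the last term is absorbed in the left-hand side. Since $E(r)\le E(2s)+C\delta$, we get \eqref{eq:key}.

\textbf{Step 3.} We argue by induction. Take $\Lambda=2^{L+2}$ and $4s=t_j$ with $j\ge L$, and assume \eqref{eq:split} for the indices $j-L,\dots,j-1$. Then $E(t_j)\ge(1-La)E(t_{j-L})\ge E(t_{j-L})/2$, and \eqref{eq:key} gives
\[
E(t_j)-E(t_{j+1})\le C\big(2^L\eps+2^{-\gamma L}La\big)E(t_j).
\]
Choose $L$ large, so that $C2^{-\gamma L}L\le1/2$, and then $C_0\ge2^{L+1}C$. This yields \eqref{eq:split} for the index $j$.
\end{proof}

From now on we assume that $C_0\eps_0\le1/(2L)$.

\begin{cor}\label{cor:dich}
Let $x$, $t_0$, $v$ and $a$ be as in Theorem~\ref{thm:prop}.
\begin{enumerate}[i)]
\item If \eqref{eq:split} holds for $0\le j<L$ and $E(t_0)>0$, then $\nabla v_0(x)\ne0$ and
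\[
E(s')\le(8s'/s)^{2a}E(s)\qquad\text{for }0<s\le s'\le t_0 .
\]
\item If $\nabla v_0(x)=0$, then $E(s)\le C(s/t_0)^{\gamma_0}E(t_0)$ for $s\le t_0$, where $\gamma_0\in(0,1)$ is universal.
\end{enumerate}
\end{cor}

\begin{proof}
The inequality in i) follows from the theorem and \eqref{eq:E}, because $1-a\ge2^{-2a}$ and $\kappa^2\le2^{2a}$. If $E(0)$ were zero, we would have $E(s)=O(s)$, since $E$ is $\mathcal C^1$ up to $s=0$. This is impossible as $2a<1$.

For ii), apply i) with $a=1/(2L)$, starting from any $t_k$ with $E(t_k)>0$. We see that \eqref{eq:split} fails for some $j\in[k,k+L)$. By \eqref{eq:E},
\[
E(t_{k+L})\le\kappa^2\Big(1-\frac1{2L}\Big)E(t_k)\le\Big(1-\frac1{4L}\Big)E(t_k).
\]
This also holds if $E(t_k)=0$, and ii) follows by iteration.
\end{proof}

\section{Albanese maps}\label{sec:alb}

\subsection{Construction}
Let $M$ be closed and $b=b_1(M)$. Let $\widehat M\to M$ be the normal covering with deck group $\Gamma=H_1(M,\Z)/\text{torsion}\simeq\Z^b$. Choose a basis $\alpha_1,\dots,\alpha_b$ of the harmonic $1$-forms with $\fint_M\langle\alpha_i,\alpha_j\rangle=\delta_{ij}$. Their pull-backs are the differentials of tame harmonic functions $u_1,\dots,u_b$ on $\widehat M$.

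The period map sends $\Gamma$ isomorphically onto a lattice $\mathbf\Gamma\subset\R^b$, and $u=(u_1,\dots,u_b)$ is equivariant. Hence $u$ is proper, and it descends to the Albanese map
\[
\cA\colon M\to\bT^b:=\R^b/\mathbf\Gamma,
\]
which is onto on fundamental groups. We write $u_\xi=\langle\xi,u\rangle$ for $\xi\in\R^b$, and $G=(\langle\nabla u_i,\nabla u_j\rangle)_{i,j}$.

In this section and the next, $M$ satisfies the assumptions of Theorem~\ref{ThmA} and $X=\widehat M$. We rescale so that $D=1$, and we set $t_0=2^L$ and $T=4t_0$. By the semigroup property, $\kato_T(M)\le T\kato_1(M)$. Since $T$ is universal, replacing $\delta$ by $T\delta$ only changes the constants in Theorem~\ref{ThmA}. So we may assume that $\kato_T(M)\le\delta$, with $n\delta$ as small as we like. In this section we take $\eps=n\delta$ in \eqref{K}.

\subsection{Estimates for harmonic $1$-forms}

\begin{prop}\label{prop:forms}
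We have $b=n$. There is $\sigma\in[1,1+C\delta]$ such that
\[
G\le\sigma\Id\qquad\text{and}\qquad P_tG\ge(1-C\delta)\Id\quad\text{for }t\ge1 .
\]
\end{prop}

\begin{proof}
Take $\xi$ with $\max|\nabla u_\xi|=1$, and view $w=1+\delta-|\nabla u_\xi|^2\in[\delta,1+\delta]$ as a function on $M$. By \eqref{eq:grad}, $|\nabla u_\xi|^2\le\kappa P_1|\nabla u_\xi|^2$. Evaluating at a maximum point gives $\min P_1w\le5\delta$. As $\log(1+1/\delta)\le1/(6\delta)$, Proposition~\ref{prop:harnack} yields $P_1w\le C\delta$. Hence $P_t|\nabla u_\xi|^2\ge1-C\delta$ for $t\ge1$, and
\[
1-C\delta\le\fint_M|\nabla u_\xi|^2=|\xi|^2\le1 .
\]
This proves both inequalities. Since $G$ has rank at most $n$, we get $b=\fint_M\tr G\le n\sigma<n+1$.
\end{proof}

\subsection{A lower bound for the entropy}

\begin{prop}\label{prop:lower}
For all $x\in\widehat M$ and $0<t\le t_0$, we have $\cN(t,x)\ge-Cn\delta$.
\end{prop}

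\begin{proof}
Translate $u$ so that $u(x)=0$. By \eqref{eq:E} and Proposition~\ref{prop:forms}, there is $t\in[t_0,2t_0]$ such that $\mu=\mu_t^x$ and $q=\tr(\sigma\Id-G)\ge0$ satisfy
\begin{equation}\label{eq:top}
t\int|\nabla^2u|^2\di\mu+\int q\di\mu\le C\eps .
\end{equation}
By Proposition~\ref{prop:entropy}, it is enough to bound $\cN(t,x)$ from below for this value of $t$. Set
\[
\mathsf p(z)=(4\pi t)^{-n/2}e^{-|z|^2/4t},\qquad h=\frac{H(t,x,\cdot)}{\mathsf p\circ u},\qquad m=\int\log h\di\mu .
\]

\textbf{Step 1.} We show that $\log h$ is almost constant. Let $U=\frac1{4t}\int|u|^2\di\mu$. By \eqref{eq:poinc}, $U\le n\sigma/2$. Integrating by parts with $\Delta|u|^2=2\tr G$, and using Proposition~\ref{prop:entropy}, we get
\[
0\le t\int|\nabla\log h|^2\di\mu=tI(t,x)-\int\tr G\di\mu+\frac1{4t}\int\langle Gu,u\rangle\di\mu\le U-\frac n2+C\eps .
\]
Hence $|U-n/2|\le C\eps$ and, with \eqref{eq:poinc},
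\begin{equation}\label{eq:logh}
t\int|\nabla\log h|^2\di\mu+\int(\log h-m)^2\di\mu\le C\eps .
\end{equation}
As $\cN(t,x)=U-n/2-m$, it remains to prove that $m\le C\eps$.

\textbf{Step 2.} We cut off the points where $du$ degenerates. Let $\varsigma$ be the least singular value of $du$, and let $\mathsf j=\sqrt{\det G}$. Then
\[
|\nabla\varsigma|\le|\nabla^2u|,\qquad1-q\le\det(G/\sigma)\le\mathsf j\le\sigma^{n/2}\le1+C\eps .
\]
Put $\psi=\min\{1,(4\varsigma-2)_+\}$ and $\Theta=\psi^2\mathsf j\in[0,2]$. Where $\psi<1$ we have $q\ge7/16$. So $|\Theta-1|\le C(\eps+q)$, and \eqref{eq:top} gives
\begin{equation}\label{eq:Theta}
\mu(\psi<1)+t\int|\nabla\psi|^2\di\mu+\int\big(|\Theta-1|+|\Theta-1|^2\big)\di\mu\le C\eps .
\end{equation}

\textbf{Step 3.} We push forward to $\R^n$. Define $F(z)=\sum_{u(y)=z}\psi^2h(y)$. The map $u$ is proper, and it is a local diffeomorphism near the closed set $\{\varsigma\ge1/2\}$. So $F$ is locally a finite sum of squares of Lipschitz functions, and almost everywhere
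\[
|\nabla\sqrt F|^2(z)\le4\sum_{u(y)=z}|\nabla(\psi\sqrt h)|^2(y),\qquad(F\log F)(z)\ge\sum_{u(y)=z}\big(\psi^2h\log(\psi^2h)\big)(y).
\]
By the area formula, \eqref{eq:logh} and \eqref{eq:Theta}, the mass $A=\int F\mathsf p\di z=\int\Theta\di\mu$ satisfies $|A-1|\le C\eps$, and $t\int|\nabla\sqrt F|^2\mathsf p\di z\le C\eps$. Gross's inequality \cite{Gro75} reads
\[
\int F\log F\ \mathsf p\di z\le A\log A+4t\int|\nabla\sqrt F|^2\,\mathsf p\di z .
\]
With the area formula again, it gives $\int\Theta\log(\psi^2h)\di\mu\le C\eps$. Now $\int\Theta\log\psi^2\di\mu\ge-C\mu(\psi<1)\ge-C\eps$. Moreover, by \eqref{eq:logh} and \eqref{eq:Theta},
\[
\int\Theta\log h\di\mu=Am+\int(\Theta-1)(\log h-m)\di\mu\ge Am-C\eps .
\]
Therefore $m\le C\eps$.
\end{proof}

\section{Proof of Theorem \ref{ThmA}}\label{sec:A}

By Proposition~\ref{prop:lower}, we can apply Section~\ref{sec:prop} at every point of $\widehat M$, with $\eps=Cn\delta$. Proposition~\ref{prop:forms} gives $b_1(M)=n$ and the upper bound in \eqref{eq:main}.

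\medskip
\textbf{Step 1.} We prove that $\cA$ is a diffeomorphism. Let $x\in\widehat M$ and $\xi\ne0$, and put $E_\xi(t)=P_t|\nabla u_\xi|^2(x)$. For $t\in[1,t_0]$, the ratio $E_\xi(t)/|\xi|^2$ is within $C\delta$ of $1$. As $t_0=2^L$, condition \eqref{eq:split} holds for $0\le j<L$, with $a=Cn\delta$. Corollary~\ref{cor:dich} shows that $\nabla u_\xi(x)\ne0$ and that
\begin{equation}\label{eq:growth}
E_\xi(s')\le(8s'/s)^{2a}E_\xi(s)\qquad\text{for }0<s\le s'\le1 .
\end{equation}
So $\cA$ is a local diffeomorphism between closed manifolds, hence a covering. It is onto on fundamental groups, so it is a diffeomorphism.

\medskip
\textbf{Step 2.} Let $w$ be a $1$-Lipschitz function on $M$, and let $0<t\le1$. We prove that
\begin{equation}\label{eq:lip}
(P_tw)\circ\cA^{-1}\text{ is }(\delta t)^{-Cn\delta}\text{-Lipschitz on }\bT^n .
\end{equation}
Lift $w$ to $\widehat M$, fix $x$, and let $\xi$ be such that $dP_tw(x)=du_\xi(x)$. We have to bound $|\xi|$. The backward solution $v_s=P_{t-s}w-u_\xi$ on $[0,t/2]$ satisfies $\nabla v_0(x)=0$, and $|\nabla P_{t-s}w|^2\le\kappa$. By ii) in Corollary~\ref{cor:dich} and \eqref{eq:growth}, for $s\le t/2$,
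\[
E_\xi(s)^{1/2}\le\sqrt\kappa+E_v(s)^{1/2}\le\sqrt\kappa+C(s/t)^{\gamma_0/2}\big(1+(4t/s)^aE_\xi(s)^{1/2}\big).
\]
We may assume that $a\le\gamma_0/4$. Choosing $s=\delta^{8/\gamma_0}t$, we get $E_\xi(s)\le1+C\delta$. Then \eqref{eq:growth} with $s'=1$ gives $|\xi|\le(1+C\delta)(8/s)^a\le(\delta t)^{-Cn\delta}$, which is \eqref{eq:lip}.

\medskip
\textbf{Step 3.} We conclude. By Proposition~\ref{prop:entropy},
\[
|\partial_tP_tw(x)|=\Big|\int\langle\nabla w,\nabla\log H\rangle\di\mu_t^x\Big|\le\sqrt{I(t,x)}\le\sqrt{n/t},
\]
so $|P_tw-w|\le2\sqrt{nt}$. Given $x,y\in M$ at distance $d>0$, take $w=\dist_g(x,\cdot)$ and $t=n\delta^2d^2$. Since $\delta t\ge(\delta d)^3$, \eqref{eq:lip} yields
\[
d\le4n\delta d+(\delta d)^{-Cn\delta}\,\dist_{\bT^n}(\cA(x),\cA(y)).
\]
As $1-4n\delta\ge\delta^{Cn\delta}$, this is the lower bound in \eqref{eq:main}. Finally,
\[
d-(\delta d)^{Cn\delta}d\le Cn\delta\,d\log\frac1{\delta d}\le Cn\delta\log\frac1\delta ,
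\]
which gives the last assertion of the theorem.\qed

\section{Proof of Theorem \ref{ThmB}}

We first create a cone singularity along a flat piece of codimension three, at a cost $O(1/n)$. Inside this piece we then perform a surgery, whose own cost can be made negligible. In this section, constants may depend on the dimension unless they are said to be universal.

For a function $V\ge0$ on a complete manifold $N$, let $\|V\|=\sup_N\int_0^\infty P_tV\di t$, so that $\kato_\infty(N)=\|\Ricm\|$. We use the following two facts.
\begin{enumerate}[(a)]
\item If $\phi\ge0$ is bounded, of class $\mathcal C^2$, and $-\Delta\phi\ge V-V'$ with $V'\ge0$, then $\|V\|\le\sup\phi+\|V'\|$.
\item Let $Z^d$, $d\ge3$, be complete, with $\Ric\ge0$ and Euclidean volume growth. The Green kernel of any metric $A$-bi-Lipschitz to that of $Z$ is comparable to $\dist^{2-d}$, with constants depending only on $A$ and $Z$ \cite{SC92}.
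\end{enumerate}

\subsection{Slowly varying cones}
Fix a smooth non-increasing function $\chi$ on $\R_+$, equal to $1$ near $0$ and to $0$ on $[1,+\infty)$. For $\beta\in(0,1]$, let $Y_\beta$ be $\R^3$ with the smooth metric
\[
g_\beta=\beta^{2\chi(s)}ds^2+\beta^2s^2g_{S^2},\qquad s=|y| .
\]
The derivative of the warping function with respect to arclength is $\beta^{1-\chi(s)}$, which decreases from $1$ to $\beta$. So $Y_\beta$ has non-negative curvature.

Let $d\ge4$, let $(x,y)\in\R^{d-3}\times\R^3$, and let $r=|(x,y)|$. For functions $\lambda,\beta$ of $r$ with values in $(0,1]$, consider on $\{r\ge1\}$ the metric
\[
g[\lambda,\beta]=\lambda^2(dx^2+g_\beta)+(1-\lambda^2)dr^2 .
\]
For constant parameters, $g[1,\beta]$ is the product $\R^{d-3}\times Y_\beta$, and $g[\lambda,1]$ is the cone over the round sphere of radius $\lambda$. Both have $\Ric\ge0$. On $\{s\ge1\}$, writing $s=r\sin t$, we have
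\begin{equation}\label{eq:cone}
g[\lambda,\beta]=dr^2+r^2\lambda^2h_\beta,\qquad h_\beta=dt^2+\cos^2t\,g_{S^{d-4}}+\beta^2\sin^2t\,g_{S^2},
\end{equation}
and $\Ric_{h_\beta}\ge(d-2)h_\beta$.

\begin{lem}\label{lem:slow}
Let $\tau\mapsto(\lambda_\tau,\beta_\tau)\in(0,1]^2$ be a smooth path, constant for $\tau\le0$ and for $\tau\ge1$. Assume that at each end one of the two parameters equals $1$, and that $\mathsf v_\tau=\lambda_\tau^{d-1}\beta_\tau^2$ is non-decreasing. Let $Z^d$ be complete with $\Ric\ge0$, and equal to $(\{r>1\},g[\lambda_0,\beta_0])$ outside a compact set.

For any $\zeta>0$ and all large $r_0$, the metric of $Z$ can be modified on $\{r\ge r_0/2\}$ so that it equals $g[\lambda_1,\beta_1]$ outside a compact set and satisfies
\[
\kato_\infty\le\frac1{d-2}\log\frac{\mathsf v_1}{\mathsf v_0}+\zeta .
\]
The two metrics are bi-Lipschitz, with a constant depending only on the path.
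\end{lem}

\begin{proof}
Let $0<\eps\ll\eta\ll1$, $r_1=r_0e^{1/\eps}$ and $\tau=\eps\log(r/r_0)$. Choose a function $\theta(r)\in[1-\eta,1]$, equal to $1-\eta$ on $[r_0,r_1]$ and to $1$ outside $[r_0/2,2r_1]$, with $r|\theta'|+r^2|\theta''|\le C\eta$. We use the metric $g[\theta\lambda_\tau,\beta_\tau]$. The bi-Lipschitz bound is clear, so (b) applies with constants independent of $\eps$, $\eta$ and $r_0$. Define
\begin{align*}
V_0&=\eps\,r^{-2}\,\partial_\tau\log\mathsf v_\tau,&V_1&=\eta\,r^{-2}\,\mathbf 1_{\{r\in[r_0/2,r_0]\cup[r_1,2r_1]\}},\\
V_2&=\eps^{3/2}\eta^{-1/2}r^{-1/2}s^{-3/2}\,\mathbf 1_{\{r_0\le r\le r_1\}},&V_3&=r^{-1}\,\mathbf 1_{\{s\le1,\ r\ge r_0/2\}},
\end{align*}
and $V'=V_1+V_2+V_3$. We claim that
\begin{equation}\label{eq:ricci}
\Ricm\le V_0+CV'.
\end{equation}

Near a point of the support of $V_3$, the metric is $C/r$-close in $\mathcal C^2$ to the product of a flat space with a rescaled $Y_\beta$. So $\Ricm\le C/r$ there. On the support of $V_1$, for $s\ge1$, the metric is $dr^2+f^2h_\beta$ with $\beta$ constant, $0<f'\le1+C\eta$ and $|f''|\le C\eta/r$. So $\Ricm\le C\eta/r^2$ there.

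It remains to consider $r_0\le r\le r_1$ and $s\ge1$. By \eqref{eq:cone}, the shape operator of the level sets of $r$ is $S=(\Id+\eps K)/r$. Here $K=(\partial_\tau\log\lambda_\tau)\Id+(\partial_\tau\log\beta_\tau)\Pi$, and $\Pi$ is the projection onto $TS^2$. Note that $\tr K=\partial_\tau\log\mathsf v_\tau$ and $\mathrm{div}\,\Pi=-2\cot t\,dt$. For a unit vector $e\perp\partial_r$, the Riccati, Gauss and Codazzi equations give
\begin{align*}
\Ric(\partial_r,\partial_r)&=-\tr S'-|S|^2\ge-V_0-C\eps^2/r^2,\\
\Ric(e,e)&\ge\big((d-2)(1-\eta)^{-2}-(d-2)-C\eps\big)/r^2\ge\eta/r^2,\\
|\Ric(\partial_r,e)|&=|(\mathrm{div}\,S-d\tr S)(e)|\le m:=C\eps/(rs).
\end{align*}
Hence $\Ricm\le V_0+C\eps^2/r^2+\min\{m,m^2r^2/\eta\}$. The minimum is at most the geometric mean, which is at most $CV_2$. This proves \eqref{eq:ricci}.

By (b), we have $\|V_1\|\le C\eta$. For the other two terms, note that the integral of $|(x,y)-(x',y')|^{2-d}$ over $x'\in\R^{d-3}$ equals $C|y-y'|^{-1}$. This gives $\|V_3\|\le C/r_0$. It also shows that each of the $O(1/\eps)$ dyadic annuli contributes at most $C\eps^{3/2}\eta^{-1/2}$ to $\|V_2\|$, since $\int_{|y'|\le2}|y-y'|^{-1}|y'|^{-3/2}\di y'$ is bounded. Thus
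\[
\|V'\|\le C\big(\eta+\sqrt{\eps/\eta}+1/r_0\big).
\]

Finally, let $\phi(r)$ solve $\phi''+(d-1)\phi'/r=-V_0$, be constant for $r\le r_0$, and vanish at infinity. Then $|\phi'|+r|\phi''|\le C\eps/r$, and
\[
\sup\phi=\frac1{d-2}\int V_0\,r\di r=\frac1{d-2}\log\frac{\mathsf v_1}{\mathsf v_0}.
\]
For $s\ge1$ we have $\Delta\phi=-V_0+\phi'\,\partial_r\log(\theta^{d-1}\mathsf v_\tau)$, and for $s\le1$ we have $|\Delta\phi|+V_0\le CV_3$. So $-\Delta\phi\ge V_0-CV'$. By (a) and \eqref{eq:ricci}, $\kato_\infty\le\sup\phi+C\|V'\|$. We conclude by choosing successively $\eta$, $\eps$ and $r_0$.
\end{proof}

\subsection{Construction of the examples}\

\textbf{Step 1.} We prepare two building blocks. Perelman proved the following two results (\cite[Sections 2 and 4]{Per97}; see also \cite{Bur19}). The complement of an open ball in $\CP^2$ has a metric with $\Ric>0$ whose boundary is round and strictly convex. Two manifolds with $\Ric>0$ and isometric boundaries can be glued with $\Ric>0$, changing the metrics only near the boundaries, if the sum of the second fundamental forms is positive.

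Glue to this punctured $\CP^2$ an end $dr^2+f^2g_{S^3}$, where $f'$ is positive and small, and $f$ is first strictly concave and then affine. After scaling, we get a complete metric with $\Ric\ge0$ on $\CP^2\setminus\{\mathrm{pt}\}$, equal to $g[\lambda_*,1]$ on $\{r>1\}$. The number $\lambda_*\in(0,1)$ is universal. Set $\beta_*=\lambda_*^{3/2}$ and $Y=Y_{\beta_*}$.

Apply Lemma~\ref{lem:slow} with $d=4$, along a path from $(\lambda_*,1)$ to $(1,\beta_*)$ on which $\lambda^3\beta^2$ is constant. We obtain a manifold $W\simeq\CP^2\setminus\{\mathrm{pt}\}$ and $\ell>0$ such that
\[
\kato_\infty(W)\le1/n\qquad\text{and}\qquad W=\R\times Y\text{ on }\{r\ge\ell-1\}.
\]
For $\ell'\ge\ell$, we write $W_{\ell'}=W\setminus\{r>\ell'\}$.

Next apply the lemma with $d=n$ and $Z=\R^{n-3}\times Y$, along a monotone path from $(1,\beta_*)$ to $(1,1)$. For all large $r_0$, we obtain a metric $N_0$ on $\R^n$ which equals $\R^{n-3}\times Y$ on $\{r\le r_0/2\}$, is Euclidean outside a compact set, and satisfies
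\begin{equation}\label{eq:N0}
\kato_\infty(N_0)\le\frac2{n-2}\log\frac1{\beta_*}+\frac1n .
\end{equation}
It is bi-Lipschitz to the Euclidean metric, uniformly in $r_0$.

\medskip
\textbf{Step 2.} We perform the surgery. Let $\ell'\ge2\ell$, $R\ge2\ell'$ and $r_0\ge4R$, to be chosen in this order. In $N_0$, put $x_1=|x|-R$ and $U_\varrho=\{x_1^2+s^2\le\varrho^2\}$. On the tube $U_{\ell'}$ the metric is
\[
(dx_1^2+g_{\beta_*})+(R+x_1)^2g_{S^{n-4}} .
\]
Extend the coordinate $x_1$ of $\R\times Y$ from $\{r\ge\ell-1\}$ to a smooth function on $W$. For large $R$, let $N$ be obtained from $N_0$ by replacing $U_{\ell'}$ with
\[
\Omega=\big(W_{\ell'}\times S^{n-4},\ g_W+(R+x_1)^2g_{S^{n-4}}\big).
\]
With $\Omega_0=W_\ell\times S^{n-4}$, we have $N\setminus\Omega_0=N_0\setminus U_\ell$. We bound $\kato_\infty(N)$ by viewing $\int_0^\infty P_t\Ricm\di t$ as the expected integral of $\Ricm$ along the Brownian motion generated by $\Delta$.

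The Green potential of $\mathbf 1_{U_\ell}$ in $N_0$ is positive and superharmonic. By (b), it is at least $\ell^2/C$ on $U_\ell$ and at most $C\ell^4/\ell'^2$ on $\partial U_{\ell'}$, uniformly in $R$ and $r_0$. So we can fix $\ell'$ such that a path starting on $\partial\Omega$ hits $\Omega_0$ with probability at most $1/2$.

Let $\phi$ solve $-\Delta_W\phi=\Ricm^W+\zeta$ on $W_{\ell'}$ and vanish on the boundary, where $\zeta>0$ is so small that $\phi\le2/n$. On $\Omega$, the warped product formulas give $\Ricm^N\le\Ricm^W+O(1/R)$ and $\Delta_N\phi=\Delta_W\phi+O(1/R)$. Fix $R$ so large that $-\Delta_N\phi\ge\Ricm^N$. Then the expected integral of $\Ricm^N$ before leaving $\Omega$ is at most $2/n$.

From any point outside $\Omega_0$, the expected integral before hitting $\Omega_0$ is at most $\kato_\infty(N_0)$. Summing over the successive visits to $\Omega_0$ with the strong Markov property, we get
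\begin{equation}\label{eq:N}
\kato_\infty(N)\le\kato_\infty(N_0)+\sum_{j\ge0}2^{-j}\Big(\frac2n+\kato_\infty(N_0)\Big)=3\,\kato_\infty(N_0)+\frac4n .
\end{equation}

\medskip
\textbf{Step 3.} We close up $N$. It is Euclidean outside a compact set. For large $\Lambda$, let $M$ be obtained by removing the exterior of the cube $[-3\Lambda,3\Lambda]^n$ and identifying opposite faces. Its diameter satisfies $D=O(\Lambda)$.

The Green potential $\Phi$ of $\Ricm^N$ is at most $\kato_\infty(N)$. It is harmonic near infinity, with $\Phi=O(r^{2-n})$ and $|\nabla\Phi|=O(r^{1-n})$. Cutting it off between $r=\Lambda$ and $r=2\Lambda$, we get a function $\Phi_\Lambda$ on $M$ with
\[
0\le\Phi_\Lambda\le\kato_\infty(N),\qquad-\Delta\Phi_\Lambda\ge\Ricm-O(\Lambda^{-n}).
\]
Hence $\kato_{D^2}(M)\le\kato_\infty(N)+O(\Lambda^{2-n})$. By \eqref{eq:N0} and \eqref{eq:N}, for large $\Lambda$,
\[
\kato_{D^2}(M)\le\frac6{n-2}\log\frac1{\beta_*}+\frac8n\le\frac Cn ,
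\]
where $C$ is universal.

Topologically, $M$ is an $n$-torus in which a tube $\mathbb B^4\times S^{n-4}$ has been replaced by $(\CP^2\setminus\mathbb B^4)\times S^{n-4}$. For both pieces, the inclusion of the boundary $S^3\times S^{n-4}$ induces an isomorphism of fundamental groups. So $\pi_1(M)\simeq\Z^n$ by van Kampen's theorem. Finally, $w_2(M)$ is non-zero on the sphere $\CP^1\times\{\mathrm{pt}\}$. Thus $M$ is not spin and $\pi_2(M)\ne0$.\qed

\end{document}
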